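\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Stability via the inscribed sphere]{Serrin's problem and the Soap Bubble Theorem: \\ stability via the inscribed sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the stability estimates of Magnanini and Poggesi for Serrin's overdetermined problem and Alexandrov's Soap Bubble Theorem. The gap between the outer and inner radii of the domain is read off from the torsion function on an inscribed sphere, where Taylor's formula suffices to estimate it. No Hardy--Poincar\'e, Sobolev or trace inequality enters the bounds for this gap.
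\end{abstract}

\keywords{Serrin's problem, Soap Bubble Theorem, torsion function, stability}
\subjclass[2020]{35N25, 53A10, 35B35}

\maketitle

\section{Introduction}

Two classical theorems characterize the ball among bounded domains $\Om\subset\RR^N$, $N\ge2$, with boundary $\Ga$ of class $C^2$. By Alexandrov's Soap Bubble Theorem \cite{Al}, $\Om$ is a ball if the mean curvature $H$ of $\Ga$ is constant. By Serrin's theorem \cite{Se}, $\Om$ is a ball if the solution of
\begin{equation}\label{torsion}
\De u=N \ \mbox{ in } \Om,\qquad u=0 \ \mbox{ on } \Ga,
\end{equation}
has constant outer normal derivative $u_\nu$. The constant values of $u_\nu$ and $H$ can only be
$$
R=\frac{N|\Om|}{|\Ga|}\quad\mbox{and}\quad H_0=\frac1R .
$$
The stability problem asks for a point $z\in\Om$ such that the radii
$$
\rho_i=\min_{x\in\Ga}|x-z|,\qquad \rho_e=\max_{x\in\Ga}|x-z|
$$
are close whenever $u_\nu-R$ or $H-H_0$ is small.

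This problem was studied by moving planes in \cite{ABR,CMV,CV}, and by integral identities, in the tradition of Weinberger \cite{We} and Reilly \cite{Re}, in \cite{BNST,MP1,Fe}. Along the second line, Magnanini and Poggesi \cite{MP2} took for $z$ a critical point of $u$ and proved that
\begin{equation}\label{MP-serrin}
\rho_e-\rho_i\le C\,\|u_\nu-R\|_{2,\Ga}^{2/(N+2)},\qquad
\rho_e-\rho_i\le C\,\|u_\nu-R\|_{1,\Ga}^{1/(N+2)},
\end{equation}
and
\begin{equation}\label{MP-sbt}
\rho_e-\rho_i\le C\,\|H_0-H\|_{2,\Ga}^{\tau_N},\qquad
\tau_N=\begin{cases}1 & \mbox{if } N=2,3,\\ 2/(N+2)& \mbox{if } N\ge4.\end{cases}
\end{equation}
They also bounded the asymmetry of $\Om$:
\begin{equation}\label{MP-asym}
\cA(\Om):=\inf_{x\in\RR^N}\frac{|\Om\,\triangle\, B_R(x)|}{|B_R(x)|}\le C\,\|H_0-H\|_{2,\Ga}.
\end{equation}
The constants depend on $N$, the diameter $d$ of $\Om$, the radii $r_i$ and $r_e$ of the uniform interior and exterior sphere conditions, and the distance from $z$ to $\Ga$. The exponents were later improved in \cite{MP3,MP4}, and the sharp ones for \eqref{MP-sbt} were found in \cite{GP}.

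The proofs in \cite{MP2,MP3,MP4} study the harmonic function $h=\frac12|x-z|^2-u$ on the whole of $\Om$. An integral identity controls $\na^2h$. A Hardy--Poincar\'e inequality \cite{BS,HS}, made quantitative through the theory of John domains, then controls $\na h$. Poincar\'e, Sobolev or interpolation inequalities lead from there to the oscillation of $h$ on $\Ga$. Finally, a trace inequality modelled on Feldman's \cite{Fe} makes the other side of the identity quadratic in the deviation.

The purpose of this paper is to give a simpler proof of \eqref{MP-serrin}--\eqref{MP-asym}, under the same hypotheses and with constants depending on the same parameters. We keep the identities and the function $h$, and we replace the functional inequalities by two geometric observations.

The first is that $\ve=\rho_e-\rho_i$ can be seen on the \emph{inscribed sphere} $\partial B_{\rho_i}(z)$. Move a small ball inside $\Om$ until it protrudes from that sphere by a fixed fraction of $\ve$. By comparison, $-u$ is at least of order $\ve$ on a cap of radius of order $\sqrt\ve$. Near a point where the sphere touches $\Ga$, there is a cap of the same size on which $-u$ is smaller by a definite factor. Since $h+u$ is constant on the sphere, we are left with a harmonic function in a ball, and this can be estimated by Taylor's formula along the radii. That already proves \eqref{MP-serrin}.

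The second is the pointwise bound $|(x-z)\cdot\nu-R|\le C\ve$ on $\Ga$, which follows by expanding a square. It does the work of the trace inequality.

The argument gives better exponents at no extra cost. For an integer $n\ge 2$, set
\begin{equation}\label{gamma}
\ga_n=\begin{cases}2&\mbox{if } n\le3,\\ \mbox{any fixed number in } (2,5/2]&\mbox{if } n=4,\\ n/2&\mbox{if } n\ge5.\end{cases}
\end{equation}
In Theorems \ref{thm:L1}, \ref{thm:L2} and \ref{thm:sbt} we prove, with no smallness assumption, that
\begin{equation}\label{results}
\begin{gathered}
\ve^{\ga_{N+1}}\le C\,\|u_\nu-R\|_{1,\Ga},\qquad
\ve^{\ga_{N+1}-1}\le C\,\|u_\nu-R\|_{2,\Ga},\\
\ve^{\ga_N-1}\le C\,\|H_0-H\|_{2,\Ga}.
\end{gathered}
\end{equation}
As $\ve\le d$, each power of $\ve$ may be replaced by a larger one, so \eqref{results} contains \eqref{MP-serrin} and \eqref{MP-sbt}. The two $L^2$ estimates have the exponents of \cite{MP3}. We do not recover the further refinements in \cite{MP4,GP}.

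Several ingredients come from earlier work. The use of $h$ and the choice of $z$ are taken from \cite{MP1,Fe,MP2}. The barriers are classical; compare \cite[Theorem 3.10]{MP1} and \cite[Lemma 3.1]{MP2}. Splitting a radial integral at a small scale is a standard device, used in this context in \cite{MP4}. The second observation is a variant of an estimate by which Ciraolo and Vezzoni \cite{CV} show that a surface in a thin annulus is $C^1$-close to a sphere. For a Neumann problem in convex planar domains, Li, Xie and Yang \cite{LXY} also close a stability argument by controlling $h_\nu$ with the radial defect.

Section \ref{sec:identities} derives the identities. Section \ref{sec:serrin} contains the two observations and the estimates for Serrin's problem. Section \ref{sec:sbt} treats the Soap Bubble Theorem, including \eqref{MP-asym}.

\section{Identities for the two problems}\label{sec:identities}

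Throughout, $\Om\subset\RR^N$, $N\ge2$, is a bounded connected open set with boundary $\Ga$ of class $C^2$ and outer unit normal $\nu$. The mean curvature is normalized so that $H=1$ for the unit ball. The solution $u$ of \eqref{torsion} is smooth and negative in $\Om$. It belongs to $W^{2,p}(\Om)$ for all finite $p$ \cite[Theorem 9.15]{GT}, and hence to $C^1(\ol\Om)$; this regularity is used only qualitatively.

We fix any critical point $z\in\Om$ of $u$ and put
$$
q=\tfrac12|x-z|^2,\qquad h=q-u .
$$
Then $h$ is harmonic, $\na h(z)=0$ and $\na^2u=I-\na^2h$. By the divergence theorem,
\begin{equation}\label{means}
\int_\Ga u_\nu\,dS=\int_\Ga q_\nu\,dS=N|\Om|=R\,|\Ga| .
\end{equation}

The first identity is from \cite{MP2}; see also \cite{We,PS,Fe}. It is usually obtained from a $P$-function and Pohozaev's identity, but one can test $u$ directly against $\na u\cdot\na h$.

\begin{lem}[Identity for Serrin's problem]
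We have
\begin{equation}\label{id-serrin}
\int_\Om(-u)\,|\na^2h|^2dx=\frac12\int_\Ga(u_\nu^2-R^2)(u_\nu-q_\nu)\,dS .
\end{equation}
\end{lem}

\begin{proof}
Let $f=\na u\cdot\na h\in W^{1,2}(\Om)\cap C(\ol\Om)$. Since $h$ is harmonic and $u=0$ on $\Ga$, we have $\int_\Om f\,dx=0$, and $f=u_\nu h_\nu$ on $\Ga$. Both $\na u$ and $\na h$ are harmonic and $\na^2h$ is traceless, so $\De f=2\,\na^2u:\na^2h=-2|\na^2h|^2\in L^2(\Om)$. Therefore
$$
2\int_\Om(-u)|\na^2h|^2dx=-\int_\Om\na u\cdot\na f\,dx
=N\int_\Om f\,dx-\int_\Ga f u_\nu\,dS=-\int_\Ga u_\nu^2\,h_\nu\,dS .
$$
Finally, $-h_\nu=u_\nu-q_\nu$ has zero integral on $\Ga$ by \eqref{means}.
\end{proof}

The second identity is from \cite{MP1,MP2}. It rests on the classical formulas of Reilly and Minkowski:
$$
\int_\Om\big\{(\De u)^2-|\na^2u|^2\big\}dx=(N-1)\int_\Ga Hu_\nu^2\,dS,\qquad \int_\Ga Hq_\nu\,dS=|\Ga| .
$$
The former is the divergence theorem for $\De u\,\na u-\na^2u\,\na u$, combined with the relation $\De u=u_{\nu\nu}+(N-1)Hu_\nu$ on $\Ga$. On a $C^2$ domain it holds for every function in $W^{2,2}\cap W^{1,2}_0$ \cite[Theorem 3.1.1.1]{Gr}. The latter is the tangential divergence theorem for $x-z$.

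\begin{lem}[Identity for the Soap Bubble Theorem]
We have
\begin{equation}\label{id-sbt}
\frac1{N-1}\int_\Om|\na^2h|^2dx+\frac1R\int_\Ga(u_\nu-R)^2dS=\int_\Ga(H_0-H)(u_\nu^2-R\,q_\nu)\,dS .
\end{equation}
\end{lem}

\begin{proof}
Since $|\na^2u|^2=N+|\na^2h|^2$, Reilly's formula shows that the first term equals $R|\Ga|-\int_\Ga Hu_\nu^2\,dS$. By \eqref{means}, the second equals $H_0\int_\Ga u_\nu^2\,dS-R|\Ga|$. By \eqref{means} and Minkowski's formula, $\int_\Ga(H_0-H)\,q_\nu\,dS=0$.
\end{proof}

\section{Stability for Serrin's problem}\label{sec:serrin}

\subsection{Notations}
We write $\de_\Ga$ for the distance to $\Ga$, so that $\rho_i=\de_\Ga(z)$, and set
$$
\ve=\rho_e-\rho_i,\qquad r=\tfrac12\min\{r_i,r_e,\de_\Ga(z)\}.
$$
Thus, for $p\in\Ga$ and $0<s\le 2r$, the open ball $B_s(p-s\nu(p))$ lies in $\Om$ and $B_s(p+s\nu(p))$ lies outside $\ol\Om$. Note that $\ve\le\rho_e\le d$.

The letter $C$ denotes positive constants that depend only on $N$ and on upper bounds for $d$ and $1/r$, and on the choice of $\ga_4$ when that exponent occurs. Since $2r\le\rho_i\le d$, a dilation by $1/\rho_i$ changes our estimates only by such constants. We may therefore assume that
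$$
z=0,\qquad \rho_i=1 .
$$
The inscribed ball is then the unit ball $B$, with boundary $S\subset\ol\Om$. A \emph{cap of radius $\si$} is a set $\{x\in S:|x-e|<\si\}$ with center $e\in S$.

\subsection{Some estimates on the inscribed sphere}
We first compare $u$ with radial functions.

\begin{lem}[Barriers]\label{lem:barriers}
Let $B_s(a)\subset\Om$, let $b=p+r\nu(p)$ with $p\in\Ga$, and put $L=\frac N2(1+d/r)^2$. Then
\begin{equation}\label{barriers}
\tfrac12\big(s^2-|x-a|^2\big)\le-u(x)\le L\big(|x-b|^2-r^2\big)\quad\mbox{for all } x\in\ol\Om .
\end{equation}
Consequently,
\begin{equation}\label{bounds}
r\le u_\nu\le C \ \mbox{ on }\Ga,\qquad r\le R\le C,\qquad |\Ga|\le C .
\end{equation}
\end{lem}

\begin{proof}
The harmonic function $u+\frac12(s^2-|x-a|^2)$ is non-positive on $\Ga$, hence in $\Om$. This is the lower bound.

Next, $t=|x-b|$ lies in $[r,d+r]$ for $x\in\ol\Om$. The function $w=(d+r)^2[1-(r/t)^N]$ is superharmonic, because $\De t^{-N}=2Nt^{-N-2}$. From $1-y\le1-y^{N/2}\le\frac N2(1-y)$, with $y=r^2/t^2$, we get
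$$
t^2-r^2\le w\le L\,(t^2-r^2).
$$
So the superharmonic function $w+u-\frac12(t^2-r^2)$ is non-negative on $\Ga$, hence in $\Om$. Thus $-u\le w$, which gives the upper bound.

For $s=r$ and $a=p-r\nu(p)$, all three members of \eqref{barriers} vanish at $p$, whence $r\le u_\nu(p)\le2Lr$. The other bounds follow from \eqref{means}.
\end{proof}

The next lemma is the main point of the proof. It is also where the connectedness of $\Om$ enters.

\begin{lem}[Two caps]\label{lem:caps}
Let $\ve>0$ and $\si=r\sqrt{\ve/(8Ld)}$, so that $\si\le1/2$. There are two caps $S_+$ and $S_-$ of radius $\si$ such that
$$
h(x_+)-h(x_-)\ge\si^2\quad\mbox{for all } x_+\in S_+,\ x_-\in S_- .
$$
\end{lem}

\begin{proof}
The set $K=\{x\in\Om:\de_\Ga(x)\ge r\}$ is connected. Indeed, let $x\in\Om$ with $\de_\Ga(x)\le r$, and let $p\in\Ga$ be nearest to $x$. Apart from $p$, the closed ball of radius $\de_\Ga(x)$ about $x$ lies in $B_{2r}(p-2r\nu(p))\subset\Om$. So $p$ is unique, and therefore continuous in $x$. The map $x\mapsto p-r\nu(p)$, extended by the identity on $K$, sends $\Om$ continuously onto $K$.

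Put $\ell=r\ve/d$, so that $\ell\le\min\{r,\ve\}$ and $r\ell=8L\si^2$. The set $K$ contains $0$. It also contains a point of norm at least $1+\ve-r$, namely $p-r\nu(p)$ with $p\in\Ga$ and $|p|=\rho_e$. Hence it contains a point
$$
a=(1-r+\ell)\,e_+,\qquad e_+\in S,
$$
and $B_r(a)\subset\Om$. Choose also $e_-\in S\cap\Ga$. Then $\nu(e_-)=e_-$, so we may take $b=(1+r)\,e_-$ in \eqref{barriers}. Let $S_\pm$ be the caps of radius $\si$ centered at $e_\pm$.

For $x,e\in S$ we have $|x-\la e|^2=(1-\la)^2+\la|x-e|^2$. Thus \eqref{barriers} gives
\begin{align*}
-u(x_+)&\ge\tfrac12\big(r^2-(r-\ell)^2-\si^2\big)\ge\tfrac12(r\ell-\si^2)=\big(4L-\tfrac12\big)\si^2,\\
-u(x_-)&\le L(1+r)\,\si^2\le 2L\si^2 .
\end{align*}
Since $h=\frac12-u$ on $S$ and $L\ge1$, the claim follows.
\end{proof}

On the other hand, a harmonic function with small Hessian cannot stay far from its first-order Taylor polynomial on a whole cap.

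\begin{lem}[Taylor's formula along a radius]\label{lem:taylor}
Let $\al\in\{0,1\}$, $n=N+\al$ and $J=\int_B(1-|y|)^\al|\na^2h(y)|^2dy$. Every cap of radius $\si\le1/2$ contains a point $x$ such that
$$
|h(x)-h(0)|\le C\,\si^{2-\ga_n}\sqrt J .
$$
\end{lem}

\begin{proof}
For $x\in S$ and $0<t\le1$, let $g(x,t)=|\na^2h((1-t)x)|$. Since $\na h(0)=0$ and $h$ is continuous on $\ol B$, Taylor's formula gives
\begin{equation}\label{taylor}
|h(x)-h(0)|\le\int_0^1t\,g(x,t)\,dt .
\end{equation}
The function $|\na^2h|^2$ is subharmonic, and $1-|y|\ge t/2$ on $B_{t/2}((1-t)x)$. The mean value inequality on that ball yields
\begin{equation}\label{pointwise}
g(x,t)^2\le CJ\,t^{-n}.
\end{equation}
Moreover, $\int_S\int_0^\si t^\al g^2\,dt\,dS\le2^{N-1}J$ by polar coordinates. The cap has area at least $\si^{N-1}/C$, so it contains a point $x$ with
$$
\int_0^\si t^\al g(x,t)^2\,dt\le CJ\,\si^{1-N}.
$$
For this $x$, we estimate \eqref{taylor} by the Cauchy--Schwarz inequality on $(0,\si)$ and by \eqref{pointwise} on $(\si,1)$:
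$$
|h(x)-h(0)|\le C\sqrt J\,\Big(\si^{2-n/2}+\int_\si^1t^{1-n/2}\,dt\Big).
$$
The bracket is bounded if $n\le3$, equals $1+\log(1/\si)$ if $n=4$, and is at most $3\si^{2-n/2}$ if $n\ge5$. By \eqref{gamma}, it is at most $C\si^{2-\ga_n}$ in each case.
\end{proof}

\begin{thm}[The Hessian controls the gap]\label{thm:gap}
We have
$$
\ve^{\ga_{N+1}}\le C\int_\Om(-u)\,|\na^2h|^2dx\qquad\mbox{and}\qquad
\ve^{\ga_N}\le C\int_\Om|\na^2h|^2dx .
$$
\end{thm}

\begin{proof}
We may assume that $\ve>0$. Applying Lemma \ref{lem:taylor} to the two caps of Lemma \ref{lem:caps}, we find $\si^2\le C\si^{2-\ga_n}\sqrt J$. By the choice of $\si$, this means that $\ve^{\ga_n}\le CJ$. The case $\al=0$ gives the second inequality. The case $\al=1$ gives the first, since \eqref{barriers} with $B_s(a)=B$ shows that $-u(y)\ge\frac12(1-|y|)$ in $B$.
\end{proof}

\subsection{The stability estimates}
Both inequalities in \eqref{MP-serrin} now follow at once.

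\begin{thm}[Stability with $L^1$ deviation]\label{thm:L1}
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded $C^2$ domain, and let $z\in\Om$ be any critical point of the solution $u$ of \eqref{torsion}. Then
$$
\rho_e-\rho_i\le C\,\|u_\nu-R\|_{1,\Ga}^{1/\ga_{N+1}} .
$$
In particular, \eqref{MP-serrin} holds.
\end{thm}

\begin{proof}
By \eqref{bounds} and $|q_\nu|\le d$, the right-hand side of \eqref{id-serrin} is at most $C\|u_\nu-R\|_{1,\Ga}$. Theorem \ref{thm:gap} gives the estimate. Since $\ga_{N+1}\le(N+2)/2$, $\ve\le d$ and $|\Ga|\le C$, we deduce that
$$
\ve^{N+2}\le C\,\ve^{(N+2)/2}\le C\,\|u_\nu-R\|_{1,\Ga}\le C\,\|u_\nu-R\|_{2,\Ga},
$$
which contains \eqref{MP-serrin}.
\end{proof}

Linear estimates require the second observation.

\begin{lem}[The support function]\label{lem:support}
On $\Ga$ we have $0\le\rho_e-q_\nu\le d\ve/r$, and hence $|q_\nu-R|\le d\ve/r$.
\end{lem}

\begin{proof}
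Let $x\in\Ga$. From $B_r(x-r\nu)\subset\Om\subset B_{\rho_e}(0)$ we get $|x-r\nu|\le\rho_e-r$. Squaring, and recalling that $q_\nu=x\cdot\nu\le\rho_e$, we obtain
$$
0\le\rho_e-q_\nu\le\frac{\rho_e^2-|x|^2}{2r}\le\frac{\rho_e^2-\rho_i^2}{2r}\le\frac{d\,\ve}{r}.
$$
The second claim follows because $R$ is the mean value of $q_\nu$, by \eqref{means}.
\end{proof}

We shall use twice the following fact: if $\ga\ge2$ and $\eta\ge0$, then
\begin{equation}\label{absorb}
\ve^\ga\le C\,\eta\,(\eta+\ve)\quad\mbox{implies}\quad\ve^{\ga-1}\le C\,\eta .
\end{equation}
Indeed, if $\eta<\ve$ we divide by $\ve$, and otherwise $\ve^{\ga-1}\le d^{\ga-2}\eta$.

\begin{thm}[Stability with $L^2$ deviation]\label{thm:L2}
In the setting of Theorem \ref{thm:L1},
$$
\rho_e-\rho_i\le C\,\|u_\nu-R\|_{2,\Ga}^{1/(\ga_{N+1}-1)} .
$$
The exponent is $1$ for $N=2$, arbitrarily close to $1$ for $N=3$, and $2/(N-1)$ for $N\ge4$.
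\end{thm}

\begin{proof}
Let $\eta=\|u_\nu-R\|_{2,\Ga}$. By Lemma \ref{lem:support}, $|u_\nu-q_\nu|\le|u_\nu-R|+C\ve$. In view of \eqref{bounds}, the right-hand side of \eqref{id-serrin} is then at most $C\eta(\eta+\ve)$. Apply Theorem \ref{thm:gap} and \eqref{absorb}.
\end{proof}

\begin{rem}[On the constants]
Our constants depend on $N$, $d$, $r_i$, $r_e$ and $\de_\Ga(z)$. As in \cite{MP3}, the last parameter can be dropped when $z$ is a global minimum point of $u$. Indeed, the proof of \eqref{barriers} does not use the normalization, and it works with $r_0=\min\{r_i,r_e\}$ in place of $r$. Let $L_0$ be the corresponding constant. Taking $p$ nearest to $z$, we get
$$
\tfrac12r_0^2\le\max_{\ol\Om}(-u)=-u(z)\le L_0\,\de_\Ga(z)\big(\de_\Ga(z)+2r_0\big)\le2L_0\,d\,\de_\Ga(z).
$$
If in addition $\Om$ is convex, $r_e$ can be taken arbitrarily large, and only $N$, $d$ and $r_i$ remain. The same applies in the next section.
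\end{rem}

\section{Stability for the Soap Bubble Theorem}\label{sec:sbt}

We keep the conventions of Section \ref{sec:serrin} and write
$$
D=\int_\Om|\na^2h|^2dx,\qquad\eta=\|u_\nu-R\|_{2,\Ga},\qquad\zeta=\|H_0-H\|_{2,\Ga}.
$$
Since $u_\nu^2-Rq_\nu=(u_\nu+R)(u_\nu-R)-R(q_\nu-R)$, identity \eqref{id-sbt} and the bounds \eqref{bounds} give
\begin{equation}\label{basic}
D+\eta^2\le C\,\zeta\,\big(\eta+\|q_\nu-R\|_{2,\Ga}\big).
\end{equation}

\begin{thm}[Stability of the radii]\label{thm:sbt}
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded $C^2$ domain, and let $z\in\Om$ be any critical point of the solution $u$ of \eqref{torsion}. Then
$$
\rho_e-\rho_i\le C\,\|H_0-H\|_{2,\Ga}^{1/(\ga_N-1)} .
$$
The exponent is $1$ for $N=2,3$, arbitrarily close to $1$ for $N=4$, and $2/(N-2)$ for $N\ge5$. In particular, \eqref{MP-sbt} holds.
\end{thm}

\begin{proof}
By \eqref{basic} and Lemma \ref{lem:support}, $D+\eta^2\le C\zeta(\eta+\ve)$. Young's inequality absorbs $\eta$ and leaves $D\le C\zeta(\zeta+\ve)$. Apply Theorem \ref{thm:gap}, and then \eqref{absorb} with $\zeta$ in place of $\eta$.
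\end{proof}

When $\ve$ is small, Lemma \ref{lem:support} shows that $\Om$ is star-shaped. We can then integrate along the radii all the way to $\Ga$, and this gives the asymmetry estimate.

\begin{thm}[Stability in measure]
For every bounded $C^2$ domain $\Om\subset\RR^N$, $N\ge2$, inequality \eqref{MP-asym} holds.
\end{thm}

\begin{proof}
If $\ve>r/(2d)$, then $\zeta\ge1/C$ by Theorem \ref{thm:sbt}, while $\cA(\Om)\le1+(d/R)^N\le C$. So we may assume that $\ve\le r/(2d)$. Then $x\cdot\nu\ge1/2$ on $\Ga$ by Lemma \ref{lem:support}. A ray from the origin can thus cross $\Ga$ only outwards, and so it meets $\Ga$ exactly once. Hence $\Ga=\{\varrho(\te)\te:\te\in S\}$, with $1\le\varrho\le d$. The area element of this parametrization is $\varrho^N/(x\cdot\nu)$, which lies between $1$ and $2d^N$.

We use $\na h(0)=0$, and then \eqref{pointwise} with $\al=0$ for $s\le1/2$, to get
$$
|\na h(\varrho\te)|^2\le d\int_0^{\varrho}|\na^2h(s\te)|^2ds\le CD+C\int_{1/2}^{\varrho}|\na^2h(s\te)|^2s^{N-1}ds .
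$$
Integration in $\te$ gives $\|\na h\|_{2,\Ga}^2\le CD$. On $\Ga$ we have $x-R\nu=\na h+(u_\nu-R)\nu$, so $\xi=\|x-R\nu\|_{2,\Ga}$ satisfies $\xi^2\le C(D+\eta^2)$. Since $|q_\nu-R|\le|x-R\nu|$, inequality \eqref{basic} yields $\xi^2+\eta^2\le C\zeta(\eta+\xi)$, and so $\xi\le C\zeta$. Finally,
$$
|\Om\,\triangle\,B_R(0)|=\frac1N\int_S|\varrho^N-R^N|\,d\te\le C\int_\Ga\big||x|-R\big|\,dS\le C\xi\le C\zeta,
$$
and $R\ge r$ by \eqref{bounds}.
\end{proof}

\begin{thebibliography}{BNST}

\bibitem[ABR]{ABR} A.~Aftalion, J.~Busca, W.~Reichel, \emph{Approximate radial symmetry for overdetermined boundary value problems}, Adv. Differential Equations 4 (1999), 907--932.

\bibitem[Al]{Al} A.~D.~Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem[BS]{BS} H.~P.~Boas, E.~J.~Straube, \emph{Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. 103 (1988), 172--176.

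\bibitem[BNST]{BNST} B.~Brandolini, C.~Nitsch, P.~Salani, C.~Trombetti, \emph{On the stability of the Serrin problem}, J. Differential Equations 245 (2008), 1566--1583.

\bibitem[CMV]{CMV} G.~Ciraolo, R.~Magnanini, V.~Vespri, \emph{H\"older stability for Serrin's overdetermined problem}, Ann. Mat. Pura Appl. 195 (2016), 1333--1345.

\bibitem[CV]{CV} G.~Ciraolo, L.~Vezzoni, \emph{A sharp quantitative version of Alexandrov's theorem via the method of moving planes}, J. Eur. Math. Soc. 20 (2018), 261--299.

\bibitem[Fe]{Fe} W.~M.~Feldman, \emph{Stability of Serrin's problem and dynamic stability of a model for contact angle motion}, SIAM J. Math. Anal. 50 (2018), 3303--3326.

\bibitem[GT]{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[GP]{GP} J.~Gon\c{c}alves da Silva, G.~Poggesi, \emph{Optimal quantitative stability estimates for Alexandrov's Soap Bubble Theorem via Gagliardo--Nirenberg-type interpolation inequalities}, arXiv:2510.20399.

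\bibitem[Gr]{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem[HS]{HS} R.~Hurri-Syrj\"anen, \emph{An improved Poincar\'e inequality}, Proc. Amer. Math. Soc. 120 (1994), 213--222.

\bibitem[LXY]{LXY} Q.~Li, W.~Xie, H.~Yang, \emph{Serrin's problem under Dirichlet perturbations: geometric compactness and sharp planar stability}, arXiv:2607.11812.

\bibitem[MP1]{MP1} R.~Magnanini, G.~Poggesi, \emph{On the stability for Alexandrov's Soap Bubble theorem}, J. Anal. Math. 139 (2019), 179--205.

\bibitem[MP2]{MP2} R.~Magnanini, G.~Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. 69 (2020), 1181--1205; arXiv:1708.07392.

\bibitem[MP3]{MP3} R.~Magnanini, G.~Poggesi, \emph{Nearly optimal stability for Serrin's problem and the Soap Bubble theorem}, Calc. Var. Partial Differential Equations 59 (2020), Paper No.~35.

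\bibitem[MP4]{MP4} R.~Magnanini, G.~Poggesi, \emph{Interpolating estimates with applications to some quantitative symmetry results}, Math. Eng. 5 (2023), no.~1, 1--21.

\bibitem[PS]{PS} L.~E.~Payne, P.~W.~Schaefer, \emph{Duality theorems in some overdetermined boundary value problems}, Math. Methods Appl. Sci. 11 (1989), 805--819.

\bibitem[Re]{Re} R.~C.~Reilly, \emph{Mean curvature, the Laplacian, and soap bubbles}, Amer. Math. Monthly 89 (1982), 180--188.

\bibitem[Se]{Se} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem[We]{We} H.~F.~Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
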